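\documentclass[a4paper, 12pt]{article}

\usepackage[margin = 2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage[title]{appendix}
\usepackage{cite}
\usepackage[colorlinks = true, linkcolor = blue, citecolor = blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ind}[1]{\mathbf{1}_{\left\{#1\right\}}}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\hE}{\hat{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Optimal delay in load balancing networks\\ of bounded degree}
\author{Claude}
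\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $n$ identical servers and a bipartite graph that specifies which servers each dispatcher may use. Every task joins a shortest compatible queue. When the degrees are bounded, mean-field limits do not describe the network, and no sharp steady-state delay asymptotics have been available. We determine the mean queue length up to an additive constant under an explicit spectral condition, which holds for random regular networks of sufficiently large but fixed degree. If each task is compatible with $d$ servers and the load is $\rho$, then the mean queue length is
\[
\log_d \min\left\{n, \frac{1}{1 - \rho}\right\} + \frac{\rho}{n(1 - \rho)} + O(1),
\]
with an error that depends only on $d$. We also prove that no dispatching policy improves on this expression by more than a constant, on any network where tasks have at most $d$ compatible servers on average. Thus, a static graph of bounded degree and a network-oblivious policy are jointly optimal, up to an additive constant, at every load.
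\end{abstract}

\section{Introduction}
\label{sec: introduction}

A task that reaches a data center or a content delivery network can typically run only on the servers that hold a replica of the data it needs. Replicas are costly, so their number does not grow with the size of the system, and each server has room for a limited number of them. The bipartite graph that connects task types, or dispatchers, with compatible servers then has bounded degrees.

Most of the theory of load balancing on such graphs assumes instead that the degrees diverge. For dispatchers of bounded degree, the known steady-state results are mainly negative. Goldsztajn, Borst and van Leeuwaarden \cite{goldsztajn2024server} proved that the Join the Shortest Queue (JSQ) policy saturates any server with a skewed neighborhood, i.e., one that is shared by many dispatchers of small degree. Goldsztajn and Ferragut \cite{goldsztajn2025geometric} proved that bounded degrees rule out the doubly exponential queue length tails of the supermarket model.

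These results leave a basic question unanswered. If a task can use only $d$ servers, how small can the delay be, and which graph and policy achieve it? Two related problems are posed in \cite{goldsztajn2024server}: obtaining nonasymptotic estimates, and understanding what can be gained from policies that know the network. In this paper we answer the question for identical exponential servers, up to an additive constant that is uniform in the size and the load.

\subsection{Overview of the main result}
\label{sub: overview}

Consider $n$ unit-rate servers at load $\rho = 1 - \eps$, and suppose for this overview that $n \geq 1 / \eps$. We prove that the mean queue length is at least $\log_d(1 / \eps) - O(1)$ for every policy and every network in which tasks have at most $d$ choices on average. Our main result is that JSQ attains $\log_d(1 / \eps) + O(1)$ on every sufficiently good expander, including expanders whose degrees are fixed numbers. The leading term is that of the power-of-$d$ scheme in the supermarket model \cite{mitzenmacher2001power}, where every task draws $d$ fresh servers from the whole system. So although the tails of the supermarket model are lost in a network of bounded degree, its mean delay is not.

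\subsubsection*{Arbitrary networks}

The lower bound has a simple explanation. A server that can receive tasks at rate at most $d$ is at most $d$ times as likely to have $k + 1$ tasks as to have $k$ tasks. On average a server is idle with probability $\eps$, so typical queues cannot be much shorter than $\log_d(1 / \eps)$. This shows that the mean delay in heavy traffic is governed by the unusually \emph{short} queues. The bound is attained if a server with a very short queue receives essentially all the tasks that are compatible with it.

\subsubsection*{Expanders}

The obstacle is that short queues may compete for the same tasks. In the supermarket model this is negligible, since a task hardly ever samples two servers from a small set. In a graph of bounded degree, two neighboring servers share a fixed fraction of their traffic, however rare the short queues are. Expansion bounds the resulting loss by a constant factor per level. But this factor is compounded over about $\log_d(1 / \eps)$ levels, and so it changes the leading term. We therefore have to prove that the dynamics do not create clusters of short queues.

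To this end we give each server a potential $f_u$, which grows by a factor close to $\sqrt{d}$ for each task that the server lacks with respect to the average. The means $E[f_u^2]$ then measure how often queues are short, and the means $E[f_u f_v]$ with $u \neq v$ measure how often they are short together. We show that the latter satisfy a linear inequality that does not involve the former. The reason is that one competitor is not enough to keep a queue short. Iterating the inequality moves $u$ and $v$ apart along random walks, until a spectral estimate shows that they are nearly unrelated. This bounds the competition by a \emph{sublinear} function of the frequency of short queues, and a bootstrap argument yields the sharp decay rate.

\subsection{Several examples}
\label{sub: examples}

The simplest way of giving $d$ choices to every task is to split the servers into disjoint groups of size $d$. The mean queue length is then at least $\rho / (d\eps)$ under any policy. Rewiring the graph as an expander, without giving any task more choices, reduces this exponentially.

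For a first example of an optimal network, place the servers at the nodes of a random $\Delta$-regular graph, and let each task choose between the endpoints of a uniformly random edge. If $\Delta \geq 50$, then the mean queue length is $\log_2(1 / \eps) + O(1)$. If tasks arrive at the nodes and may be forwarded to any neighbor, as in \cite{mukherjee2018asymptotically}, then it is $\log_{\Delta + 1}(1 / \eps) + O(1)$. Random biregular compatibility graphs give further examples for every $d \geq 3$.

At the opposite end are the dandelion networks of \cite{goldsztajn2024server}, where a few central servers are compatible with all the tasks. Our lower bound shows that flexibility which is concentrated on a few servers is wasted. In fact, the optimal leading term can only be attained if nearly all the servers are compatible with nearly the same amount of traffic.

\subsection{Related work}
\label{sub: related work}

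The mean-field limit of the supermarket model was derived in \cite{vvedenskaya1996queueing,mitzenmacher2001power}, and \cite{mitzenmacher2001power} shows that its mean delay is asymptotic to $\log_d(1 / \eps)$ as $\eps \to 0$. Joint limits in $n$ and $\eps$ with fixed $d$ are studied in \cite{eschenfeldt2016supermarket,ying2017stein,hurtado2022load}. Recently, Kalimulina \cite{kalimulina2026critical} treated the critical case $\eps = 1 / n$, where the queue lengths are $\log_d n + O(1)$, and identified their limit law. All of these papers concern exchangeable servers. Our lower bound extends level crossing estimates of the kind used in \cite{eschenfeldt2016supermarket,kalimulina2026critical} to arbitrary graphs and policies.

Conditions under which a network performs like a fully flexible system are given in \cite{mukherjee2018asymptotically,budhiraja2019supermarket,weng2020optimal,rutten2023load,rutten2023mean}, and they all require diverging degrees. Bounded degrees are allowed in \cite{goldsztajn2023sparse,fernley2025supermarket}, where the graph changes over time. For static graphs of bounded degree, \cite{turner1998effect,gast2015power} provide comparisons, approximations and numerical evidence that performance depends on the topology, and \cite{goldsztajn2024server,goldsztajn2025geometric} provide lower bounds. We are not aware of earlier results that identify the leading term of the delay, with its constant, for large connected networks of this kind. Expanders of diverging degree are used in \cite{tsitsiklis2017flexible} for a scheduling model in which tasks need not be assigned upon arrival.

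Our proofs borrow three tools. Lemma \ref{lem: coverage} is a weighted form of Tanner's inequality \cite{tanner1984explicit}. The hyperbolic cosine potential in Lemma \ref{lem: deviations} is that of Peres, Talwar and Wieder \cite{peres2015graphical}, who proved logarithmic gap bounds for balls and bins on expanders; it is applied to the supermarket model in \cite{kalimulina2026critical}. This potential gives the order of the delay but not its leading constant. Finally, the passage from idleness to the mean queue length in \eqref{eq: kingman} follows the drift method of \cite{eryilmaz2012asymptotically}. The main new ingredient is the analysis of pairs of short queues in Section \ref{sec: short queues}.

\subsection{Organization of the paper}

Section \ref{sec: model} introduces the model and Section \ref{sec: main result} states the results. Section \ref{sec: lower bound} proves the lower bound. Section \ref{sec: drift} collects general drift estimates, which Section \ref{sec: short queues} uses to bound the number of short queues. The proof of the main result is completed in Section \ref{sec: proof}, and its hypothesis is checked for random networks in Section \ref{sec: random networks}. Appendix \ref{app: proofs} contains the deferred proofs.

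\section{Model description}
\label{sec: model}

A network is a finite bipartite graph $G = (D, S, E)$ together with rates $\lambda : D \to (0, \infty)$. The elements of $D$ are dispatchers and those of $S$ are servers. We let $n \defeq |S|$, and we write $\calN(e) \neq \emptyset$ and $\calN(u)$ for the neighborhoods of a dispatcher $e$ and a server $u$. Tasks reach $e$ as a Poisson process of rate $\lambda(e)$, and each is assigned immediately and irrevocably to a server in $\calN(e)$. Each server has a Poisson process of potential departures of unit rate, at which it completes a task if it has one. All these processes are independent. The load and the slack are
\[
\rho \defeq \frac{1}{n}\sum_{e \in D} \lambda(e) \quad \text{and} \quad \eps \defeq 1 - \rho,
\]
and we always assume that $0 < \rho < 1$. For a function $g$ on $S$, we let $\avg{g} \defeq n^{-1}\sum_{u \in S} g(u)$.

A \emph{policy} may use the graph, the rates, the entire past of the system and additional randomness, but not future arrivals or potential departures. We consider policies for which the vector $\bX(t) \in \N^S$ of queue lengths, including the tasks in service, has a stationary version; here $\N$ contains zero. We denote by $X$ a vector with the stationary law, and let $\bar{X} \defeq \avg{X}$. By Little's law, the mean sojourn time is $E[\bar{X}] / \rho$. The JSQ policy selects a compatible server with the fewest tasks, breaking ties uniformly at random.

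\begin{definition}
	The \emph{exposure} of a server $u$ is $\Lambda(u) \defeq \sum_{e \in \calN(u)} \lambda(e)$. The \emph{flexibility} of the network is $\avg{\Lambda} / \rho$, which is the mean number of servers compatible with an incoming task. The network is \emph{$d$-balanced} if $|\calN(e)| = d$ for all $e \in D$ and $\Lambda(u) = \rho d$ for all $u \in S$.
\end{definition}

In a $d$-balanced network, the dispatchers with $\calN(e) \subset U$ have total rate at most $\rho|U|$ for every $U \subset S$. Hence, JSQ is ergodic by \cite[Theorem 2.5]{foss1998stability}. The \emph{overlap matrix} of such a network is defined by $H(u, u) \defeq 0$ and
\[
H(u, v) \defeq \frac{1}{\rho d}\sum_{e \in \calN(u) \cap \calN(v)} \lambda(e) \quad \text{for} \quad u \neq v.
\]
This matrix is symmetric, its rows add up to $d - 1$, and it is unchanged if all the rates are scaled by a common factor. Let $\omega$ be its largest entry, and let $\sigma$ be the positive part of its largest eigenvalue on the orthogonal complement of the constants. We call $\gamma \defeq (d - 1 - \sigma) / d$ the \emph{spectral gap}.

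\begin{definition}
	Given $d \geq 2$, a \emph{strong $d$-expander} is a $d$-balanced network such that
	\begin{equation}
	\label{eq: strong}
	\sigma + \omega\sqrt{d} \leq \frac{3}{4}\left(\sqrt{d} - 1\right).
	\end{equation}
\end{definition}

Note that \eqref{eq: strong} implies that $\gamma \geq 1 - 1 / \sqrt{d} > 1 / 4$.

\section{Main result}
\label{sec: main result}

Throughout the paper we use the notation
\[
N \defeq \min\left\{n, \frac{1}{\eps}\right\}, \quad K \defeq \log_d N \quad \text{and} \quad Q_d(n, \rho) \defeq K + \frac{\rho}{n\eps}.
\]

\begin{theorem}
	\label{the: main}
	For each integer $d \geq 2$ there exist constants $C$ and $n_0$, depending only on $d$, with the following property. If JSQ is used on a strong $d$-expander with $n \geq n_0$ servers and any load $\rho \in (0, 1)$, then
	\[
	\left|E[\bar{X}] - Q_d(n, \rho)\right| \leq C.
	\]
\end{theorem}

The lower bound in this statement holds in much greater generality.

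\begin{theorem}
	\label{the: lower bound}
	Let $d \geq 2$. For every network with flexibility at most $d$ and every policy,
	\[
	E[\bar{X}] \geq Q_d(n, \rho) - 43.
	\]
\end{theorem}

Consequently, one cannot save more than a bounded number of tasks per server by replacing a strong expander with a denser or irregular graph of the same flexibility, or by replacing JSQ with a policy that sees the whole network. Moreover, the ratio between $E[\bar{X}]$ in Theorem \ref{the: main} and the optimum tends to one whenever $n \to \infty$ and $\rho \to 1$, at any relative speed. The next corollary shows that bounded degrees suffice.

\begin{corollary}
	\label{cor: random}
	Consider one of the following networks, with equal rates at all the dispatchers and with $d$ and $\Delta$ fixed.
	\begin{enumerate}
		\item[(a)] The servers and the dispatchers are the nodes and the edges of a uniformly random $\Delta$-regular graph, with $\Delta \geq 50$ and $d = 2$.

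		\item[(b)] The servers and the dispatchers are the nodes and the closed neighborhoods of a uniformly random $\Delta$-regular graph, with $\Delta \geq 50$ and $d = \Delta + 1$.

		\item[(c)] The graph $G$ is uniformly random among the bipartite graphs with dispatcher degree $d \geq 3$ and server degree $\Delta \geq \max\{100, d\}$.
	\end{enumerate}
	With probability tending to one as $n \to \infty$, the network is a strong $d$-expander, and thus the conclusion of Theorem \ref{the: main} holds simultaneously for all $\rho \in (0, 1)$.
\end{corollary}

\begin{remark}
	If $n\eps \geq 1$ in Theorem \ref{the: main}, then the individual queues are close to $K = \log_d(1 / \eps)$ as well. Indeed, Lemma \ref{lem: crossing}(b) below gives $E\avg{(K - X)^+} \leq 21$, and therefore
	\[
	E\avg{|X - K|} = E[\bar{X}] - K + 2E\avg{(K - X)^+} \leq C + 43.
	\]
\end{remark}

An arbitrary spectral gap gives the right order of magnitude. This covers, for example, the networks of Corollary \ref{cor: random}(a) for all $\Delta \geq 3$. However, it does not give the optimal leading term, so some quantitative hypothesis such as \eqref{eq: strong} is needed.

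\begin{proposition}
	\label{prop: weak}
	The following properties hold.
	\begin{enumerate}
		\item[(a)] Under JSQ, every $d$-balanced network with $\gamma \geq \gamma_0 > 0$ and $n \geq n_0$ satisfies $E[\bar{X}] \leq C\log(2N) + \rho / (n\eps)$, where $C$ and $n_0$ depend only on $d$ and $\gamma_0$.

		\item[(b)] For each $t \in (0, 1)$ there exist arbitrarily large $2$-balanced networks of bounded degree with $\gamma \geq t / 4$ such that, for all loads and policies,
		\[
		E[\bar{X}] \geq \frac{\log(1 / \eps)}{2\log(1 + t)} - \frac{2}{t^2}.
		\]
	\end{enumerate}
\end{proposition}

We have not optimized the threshold in \eqref{eq: strong}, and the constants $C$ and $n_0$ produced by the proof are large. It remains open whether the formula of Theorem \ref{the: main} holds for the networks of Corollary \ref{cor: random}(a) for every $\Delta \geq 3$. Heterogeneous servers and general service times are also beyond the scope of this paper.

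\section{Arbitrary networks and policies}
\label{sec: lower bound}

In this section we work under the assumptions of Theorem \ref{the: lower bound}. Let $T \defeq n\bar{X}$ be the total number of tasks and let $I$ be the fraction of idle servers. Also, define
\[
b_u \defeq \max\left\{\Lambda(u), 5 / 4\right\} \quad \text{and} \quad k_u \defeq \left\lfloor \log N / \log b_u \right\rfloor \quad \text{for all} \quad u \in S.
\]

\begin{lemma}
	\label{lem: crossing}
	The following properties hold.
	\begin{enumerate}
		\item[(a)] $E[I] = \eps$, and $P(T \geq i + 1) \geq \rho P(T \geq i)$ for all $i \in \N$.

		\item[(b)] $n^{-1}\sum_u E[(k_u - X(u))^+] \leq 20N\eps$ and $n^{-1}\sum_u k_u \geq K - 1$.

		\item[(c)] $E[(K - 1 - \bar{X})^+] \leq 20N\eps$, and $P(\bar{X} \leq y) \leq 23N\eps[1 + (y - K)^+]$ for all $y \in \R$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	In steady state each level is crossed upwards and downwards at the same rate. For $T$ this gives $\rho P(T = i) = E[(1 - I)\ind{T = i + 1}]$, and summing over levels yields (a).

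	For a single server we obtain $P(X(u) = i + 1) \leq b_uP(X(u) = i)$. Hence,
	\[
	E\left[(k_u - X(u))^+\right] \leq P(X(u) = 0)\sum_{l \geq 1} lb_u^{k_u - l} \leq \frac{Nb_u}{(b_u - 1)^2}P(X(u) = 0) \leq 20NP(X(u) = 0).
	\]
	Averaging over $u$ gives the first part of (b). The function $y \mapsto 1 / \log y$ is convex on $(1, \infty)$. Its tangent line at $d$ is decreasing and takes the value $1 / \log d + 1 / \log^2 d < 1 / \log(5 / 4)$ at zero. Therefore,
	\begin{equation}
	\label{eq: tangent}
	\frac{1}{\log b_u} \geq \frac{1}{\log d} - \frac{\Lambda(u) - d}{d\log^2 d} \quad \text{for all} \quad u \in S.
	\end{equation}
	Since $\avg{\Lambda} \leq d$, the second part of (b) follows.

	The first part of (c) follows from (b) by convexity, and implies that $P(\bar{X} \leq K - 2) \leq 20N\eps$. The second part is trivial if $N\eps = 1$, so suppose that $N = n$. By (a), we have $P(T = i) \leq \eps$ for all $i$. Thus, $P(K - 2 < \bar{X} \leq y) \leq n\eps[3 + (y - K)^+]$, which finishes the proof.
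\end{proof}

\begin{proof}[Proof of Theorem \ref{the: lower bound}]
	Let $k \defeq (\lfloor K \rfloor - 2)^+ \geq K - 3$. Both $E[(k - \bar{X})^+]$ and $P(\bar{X} < k)$ are at most $20N\eps$; they vanish if $k = 0$, and otherwise Lemma \ref{lem: crossing}(c) applies. In addition, Lemma \ref{lem: crossing}(a) gives $E[(T - nk)^+] \geq P(T \geq nk)\rho / \eps$. It follows that
	\[
	E[\bar{X}] = k - E[(k - \bar{X})^+] + E[(\bar{X} - k)^+] \geq K - 3 - 20N\eps + (1 - 20N\eps)\frac{\rho}{n\eps}.
	\]
	The right-hand side is at least $Q_d(n, \rho) - 43$, because $N\eps \leq 1$ and $N \leq n$.
\end{proof}

\begin{remark}
	Lemma \ref{lem: crossing}(b) also gives $E[\bar{X}] \geq \avg{1 / \log b}\log N - 21$. The difference between the two sides of \eqref{eq: tangent} is bounded away from zero when $\Lambda(u)$ is bounded away from $d$. So if $N \to \infty$ and $E[\bar{X}] \leq (1 + o(1))\log_d N$ along a sequence of networks with flexibility at most $d$, then the exposure of a uniformly random server converges to $d$ in probability.
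\end{remark}

\section{Drift analysis}
\label{sec: drift}

From now on we consider JSQ on a $d$-balanced network with $\gamma \geq \gamma_0 > 0$; for strong expanders we take $\gamma_0 = 1 / 4$. The letters $c$ and $C$ denote positive constants that depend only on $d$ and $\gamma_0$, and that may change from line to line. In Sections \ref{sec: drift} and \ref{sec: short queues} we assume that $N \geq N_0$, where $N_0 \geq 2$ is a sufficiently large constant of the same kind. Thus, $1 / n$ and $\eps$ are at most $1 / N_0$.

Given a state $x \in \N^S$, let $\bar{x} \defeq \avg{x}$ and define the \emph{depth} of server $u$ as
\[
z_u \defeq \bar{x} - x(u).
\]
Then $\avg{z} = 0$ and $z_u \leq \bar{x}$, with equality exactly when $u$ is idle. Let $a_u$ be the rate at which $u$ receives tasks in state $x$, so that $0 \leq a_u \leq \rho d$ and $\avg{a} = \rho$. The dependence of $z$, $a$ and $I$ on the state is left implicit, and functions of the state are evaluated at $X$ inside expectations.

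If $A$ is the rate matrix of $\bX$, then the drift of a function $\Phi$ is
\[
A\Phi(x) \defeq \sum_{y \neq x} A(x, y)\left[\Phi(y) - \Phi(x)\right].
\]
The total jump rate is bounded, so $E[A\Phi] = 0$ for bounded $\Phi$. Also, uniformization and \cite[Theorem 14.3.7]{meyn2009markov} show that, for any finite and nonnegative functions $\Phi$, $\Phi_1$ and $\Phi_2$,
\begin{equation}
\label{eq: comparison}
A\Phi \leq -\Phi_1 + \Phi_2 \quad \text{implies} \quad E[\Phi_1] \leq E[\Phi_2].
\end{equation}

\subsection{Some useful properties}

For $U \subset S$, let $R(U)$ be the total rate of the dispatchers $e$ with $\calN(e) \cap U \neq \emptyset$. If $U$ consists of all the servers whose depth exceeds some value, then JSQ sends all of this traffic to $U$. Hence, for every nondecreasing $h : \R \to [0, \infty)$,
\begin{equation}
\label{eq: layers}
\avg{ah(z)} = \frac{1}{n}\int_0^\infty R\left(\{u : h(z_u) > t\}\right)dt.
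\end{equation}

\begin{lemma}
	\label{lem: coverage}
	If $|U| = rn$, then
	\[
	R(U) \geq \frac{\rho|U|}{1 - \gamma(1 - r)} \geq \rho|U|\left[1 + \gamma(1 - r)\right].
	\]
\end{lemma}

\begin{proof}
	Let $l_e \defeq |\calN(e) \cap U|$. Then $\sum_e \lambda(e)l_e = \rho d|U|$ and
	\[
	\sum_e \lambda(e)l_e^2 = \rho d\left(|U| + \mathbf{1}_U^\top H\mathbf{1}_U\right) \leq \rho d|U|\left[1 + (d - 1)r + \sigma(1 - r)\right] = \rho d^2|U|\left[1 - \gamma(1 - r)\right].
	\]
	The claim follows from the Cauchy--Schwarz inequality $(\sum_e \lambda(e)l_e)^2 \leq R(U)\sum_e \lambda(e)l_e^2$.
\end{proof}

We say that a function $\Phi \geq 0$ is \emph{moderate} if $\sum_{y \neq x} A(x, y)|\Phi(y) - \Phi(x)| \leq C\Phi(x)$ for all $x$. Transitions at a server $u$ occur at rate at most $d + 1$. They change $z_u$ by at most one, and the other depths by $1 / n$. So if $h > 0$ and $\log h$ has Lipschitz constant at most $\log d$, then
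\begin{equation}
\label{eq: increments}
\text{a transition at $u$ changes $\avg{h(z)}$ by at most } \frac{C}{n}\left[h(z_u) + \avg{h(z)}\right].
\end{equation}
For such $h$, the functions $h(z_u)$, $h(z_u)h(z_v)$, $\avg{h(z)}$ and $\avg{h(z)}^2$ are moderate.

When $n\eps$ is small, $\bar{X}$ is spread over many levels, and we need estimates that are proportional to the probability of the relevant levels. For this reason we fix $k \in \N$ and let
\[
w(x) \defeq \min\left\{1, d^{2(k - \bar{x})}\right\}, \quad Z_k \defeq N\eps\left[1 + (k - K)^+\right] \quad \text{and} \quad \hE[\Phi] \defeq \frac{E[w\Phi]}{Z_k}.
\]
None of the constants below depends on $k$.

\begin{lemma}
	\label{lem: weight}
	We have $\hE[1] \leq C$. If $\Phi$ is moderate, then $A(w\Phi) \leq w(A\Phi + C\Phi / N)$. If in addition $w\Phi$ is bounded, then
	\begin{equation}
	\label{eq: stationarity}
	\hE\left[A\Phi + C\Phi / N\right] \geq 0.
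	\end{equation}
\end{lemma}

\begin{proof}
	Lemma \ref{lem: crossing}(c) gives $E[w] \leq \sum_{i \geq 0} d^{-2i}P(\bar{X} \leq k + i + 1) \leq CZ_k$. The function $\log w$ is concave in $\bar{x}$, with a supergradient $-s$ such that $0 \leq s \leq 2\log d$. Thus,
	\[
	Aw \leq w\left[\rho n\left(\e^{-s / n} - 1\right) + (1 - I)n\left(\e^{s / n} - 1\right)\right] \leq w\left(s\eps + C / n\right) \leq Cw / N.
	\]
	Each transition changes $w$ by at most $Cw / n$, so $A(w\Phi) \leq wA\Phi + \Phi Aw + Cw\Phi / n$ for moderate $\Phi$. This proves the second claim, and the third follows from $E[A(w\Phi)] = 0$.
\end{proof}

We call $h : \R \to (0, \infty)$ a \emph{potential} if $\log h$ is nondecreasing and concave, with Lipschitz constant at most $\log d$. Then $h(z_u) \leq h(0)d^{\bar{x}}$, so \eqref{eq: stationarity} applies to the four functions listed after \eqref{eq: increments}. Define
\[
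L_uh \defeq h(z_u + 1) - h(z_u) - a_u\left[h(z_u) - h(z_u - 1)\right].
\]
This would be the drift of $h(z_u)$ if $u$ were busy and $\bar{x}$ did not move.

\begin{lemma}
	\label{lem: frozen}
	If $h$ is a potential and $u \neq v$, then
	\begin{align*}
	A[h(z_u)] &\leq L_uh + C(I + 1 / n)h(z_u), \\
	A[h(z_u)h(z_v)] &\leq h(z_v)L_uh + h(z_u)L_vh + C(I + 1 / n)h(z_u)h(z_v).
	\end{align*}
\end{lemma}

\begin{proof}
	Let $U$ be $\{u\}$ or $\{u, v\}$, and let $\Phi \defeq \prod_{y \in U} h(z_y)$. By concavity, there is $s \in [0, 2\log d]$ such that $\prod_{y \in U} h(z_y + t) \leq \Phi\e^{st}$ for all $t$. Arrivals and departures outside of $U$ correspond to $t = 1 / n$ and $t = -1 / n$, and their rates differ from $\rho n$ and $(1 - I)n$ by at most $2d$. Hence, they contribute at most $[s(I - \eps) + C / n]\Phi$ to the drift.

	Transitions in $U$ have bounded total rate, and ignoring their effect on $\bar{x}$ changes the new value of $\Phi$ by at most $C\Phi / n$. Finally, $h(z + 1) \geq h(z)$, so allowing departures from idle servers only increases the bound.
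\end{proof}

\subsection{Deviations from the average}

The next lemma is proved in Appendix \ref{app: proofs}. It gives an exponential tail with a small rate for individual depths, and with an arbitrarily large rate for the mean absolute depth.

\begin{lemma}
	\label{lem: deviations}
	There is a constant $\vartheta > 0$ such that $\hE\avg{\cosh(\vartheta z)} \leq C$. Moreover, for each $\kappa > 0$ we have $\hE[\e^{\kappa\avg{|z|}}] \leq C$, where now $C$ and $N_0$ may also depend on $\kappa$.
\end{lemma}

\section{Short queues}
\label{sec: short queues}

In this section the network is a strong $d$-expander. We let
\[
\tau \defeq \frac{1}{\log N} \quad \text{and} \quad \beta \defeq (1 - \tau)d.
\]
The following theorem raises the decay rate of the depths from $\vartheta$ to essentially $\log d$.

\begin{theorem}
	\label{the: tail}
	We have $\hE\avg{\ind{z \geq j}} \leq C\beta^{-j}$ for all $j \in \N$.
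\end{theorem}

We begin by fixing some parameters. For $\delta > 0$, let
\[
\theta \defeq \frac{\sqrt{d}}{1 + \delta}, \quad \Theta \defeq (1 + \delta)\sqrt{d} \quad \text{and} \quad \nu \defeq \frac{\Theta - 1}{1 - 1 / \theta}.
\]
These three numbers tend to $\sqrt{d}$ as $\delta \to 0$. It follows from \eqref{eq: strong} that
\[
\frac{1}{1 - \gamma} \geq \frac{4d}{3\sqrt{d} + 1} > \sqrt{d} \quad \text{and} \quad \sqrt{d}(1 - \omega) - \frac{(\sqrt{d} + 1)^2}{4\sqrt{d}} \geq \sigma + \frac{1}{4} - \frac{1}{4\sqrt{d}} > \sigma + \frac{1}{14}.
\]
Using Lemma \ref{lem: coverage}, we can thus fix $\delta > 0$, $\alpha_0 > 0$ and $\nu' > \nu$, depending only on $d$, such that $1 < \theta < \Theta \leq d$ and the following inequalities hold if $N_0$ is large:
\begin{gather}
R(U) \geq \nu'|U| \quad \text{whenever} \quad |U| \leq \alpha_0n, \label{eq: small sets} \\
\theta(1 - \omega) - \frac{\nu(\theta + 1)^2}{4\rho d} \geq \sigma + \frac{1}{20}, \label{eq: margin} \\
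(1 + \delta)\theta^2 \leq \beta \leq \frac{\Theta^2}{1 + \delta} \quad \text{and} \quad \rho d - \beta = d(\tau - \eps) \geq \tau. \label{eq: beta}
\end{gather}

For each $j \in \N$, consider the potentials
\[
f_j(z) \defeq \min\left\{\Theta^{z - j}, \theta^{z - j}\right\} \quad \text{and} \quad g_j(z) \defeq \min\left\{\beta^{z - j}, \theta^{2(z - j)}\right\}.
\]
In both cases the first term is the minimum for $z \leq j$, and the second for $z \geq j$. The ratio $f_j(z + 1) / f_j(z)$ lies in $[\theta, \Theta]$, and therefore
\begin{equation}
\label{eq: single}
L_uf_j \leq (1 - 1 / \theta)(\nu - a_u)f_j(z_u).
\end{equation}
We will compare three quadratic quantities:
\[
s_j \defeq \hE\avg{f_j(z)^2}, \quad m_j \defeq \hE\left[\avg{f_j(z)}^2\right] \quad \text{and} \quad p_j \defeq \frac{1}{n}\sum_{u, v \in S} H(u, v)\hE\left[f_j(z_u)f_j(z_v)\right].
\]
They correspond to one server, two independently selected servers, and two competing servers, respectively. All are finite, and $0 < m_j \leq s_j$. In the next two proofs we abbreviate $f_u \defeq f_j(z_u)$ and $F \defeq \avg{f_j(z)}$.

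\subsection{Pairs of unrelated servers}

\begin{lemma}
	\label{lem: unrelated}
	We have $m_j \leq C(\Theta^{-2j} + s_j / n)$ for all $j \in \N$.
\end{lemma}

\begin{proof}
	Let $\alpha \in (0, \alpha_0]$ and $Y \defeq f_j(\avg{|z|} / \alpha)$. By Markov's inequality, at most $\alpha n$ servers satisfy $f_u > Y$. Restricting the integral in \eqref{eq: layers} to $t \geq Y$ and using \eqref{eq: small sets}, we obtain $\avg{af} \geq \nu'(F - Y)$.

	If $I > \alpha$, then $\bar{x} \leq \avg{|z|} / \alpha$, since idle servers have depth $\bar{x}$. In that case $F \leq f_j(\bar{x}) \leq Y$. So $IF \leq \alpha F + Y$ in every state. Now Lemma \ref{lem: frozen} and \eqref{eq: single} give
	\[
	AF \leq -(1 - 1 / \theta)(\nu' - \nu)F + C(\alpha + 1 / n)F + CY,
	\]
	where $C$ does not depend on $\alpha$. We fix $\alpha$, depending only on $d$, small enough that $AF \leq -cF + CY$ for large $N_0$. By \eqref{eq: increments} and $F^2 \leq \avg{f^2}$,
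	\[
	A(F^2) = 2FAF + \sum_{y \neq x} A(x, y)\left[F(y) - F(x)\right]^2 \leq -cF^2 + CY^2 + \frac{C}{n}\avg{f^2}.
	\]
	Applying \eqref{eq: stationarity} to $F^2$ yields $m_j \leq C\hE[Y^2] + Cs_j / n$. Finally, $Y^2 \leq \Theta^{-2j}\Theta^{2\avg{|z|} / \alpha}$, so Lemma \ref{lem: deviations} gives $\hE[Y^2] \leq C\Theta^{-2j}$.
\end{proof}

\subsection{Pairs of competing servers}

The trivial bound for $p_j$ is $(d - 1)s_j$. The following lemma gains a power of $m_j / s_j$, and is the central step of the paper.

\begin{lemma}
	\label{lem: competing}
	There is $\eta \in (0, 1)$, depending only on $d$, such that $p_j \leq Cs_j^{1 - \eta}m_j^\eta$ for all $j \in \N$.
\end{lemma}

\begin{proof}
	Let $\pi_e(u)$ be the probability that dispatcher $e$ sends a task to $u \in \calN(e)$ in the current state. We claim that
	\begin{equation}
	\label{eq: linearization}
	\pi_e(u)f_u \geq \frac{4}{(\theta + 1)^2}\Bigg(\theta f_u - \sum_{y \in \calN(e) \setminus \{u\}} f_y\Bigg).
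	\end{equation}
	If some $y \in \calN(e)$ has fewer tasks than $u$, then $f_y \geq \theta f_u$ and the right-hand side is nonpositive. Otherwise $u$ is tied with $l \geq 0$ other servers and $\pi_e(u) = 1 / (l + 1)$. The expression in parentheses is then at most $(\theta - l)f_u$, and $(l + 1)(\theta - l) \leq (\theta + 1)^2 / 4$. This proves \eqref{eq: linearization}.

	Fix $v \neq u$. We multiply \eqref{eq: linearization} by $\lambda(e)$ and sum only over $e \in \calN(u) \setminus \calN(v)$. These dispatchers have total rate at least $\rho d(1 - \omega)$, so
	\[
	a_uf_u \geq \frac{4\rho d}{(\theta + 1)^2}\Bigg(\theta(1 - \omega)f_u - \sum_{y \neq v} H(u, y)f_y\Bigg).
	\]
	Combining this with \eqref{eq: single} and \eqref{eq: margin}, we obtain
	\begin{equation}
	\label{eq: linear drift}
	L_uf_j \leq \frac{4\rho d(1 - 1 / \theta)}{(\theta + 1)^2}\Bigg(\sum_{y \neq v} H(u, y)f_y - \left(\sigma + \frac{1}{20}\right)f_u\Bigg).
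	\end{equation}
	Observe that $f_v$ does not appear on the right-hand side.

	Define a symmetric matrix by $M(u, v) \defeq \hE[f_uf_v]$ for $u \neq v$ and $M(u, u) \defeq 0$. We apply \eqref{eq: stationarity} to $f_uf_v$, using Lemma \ref{lem: frozen} and \eqref{eq: linear drift} for both servers. Idle servers have the largest potential, so $If_u \leq F$. The term $CM(u, v) / N$ is absorbed by replacing $\sigma + 1 / 20$ with $\xi \defeq \sigma + 1 / 25$. The result is
	\begin{equation}
	\label{eq: matrix}
	2\xi M(u, v) \leq (HM)(u, v) + (MH)(u, v) + C\hE[Ff_v].
	\end{equation}
	This also holds for $u = v$, when the left-hand side is zero.

	Let $t_r \defeq n^{-1}\sum_{u, v} H^r(u, v)M(u, v)$, so that $t_1 = p_j$. Multiplying \eqref{eq: matrix} by $H^r(u, v) / n \geq 0$ and summing over $u$ and $v$ gives
	\begin{equation}
	\label{eq: recursion}
	\xi t_r \leq t_{r + 1} + C(d - 1)^rm_j \quad \text{for all} \quad r \geq 1.
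	\end{equation}
	On the other hand, if $\ell$ is odd, then the spectral decomposition of $H$ gives
	\begin{equation}
	\label{eq: spectral}
	t_\ell \leq \frac{1}{n}\hE\left[f^\top H^\ell f\right] \leq (d - 1)^\ell m_j + \sigma^\ell s_j.
	\end{equation}
	Since $1 / 25 \leq \xi \leq d$, we have $(d - 1) / \xi \leq 25d$ and $\sigma / \xi \leq q \defeq 1 - 1 / (25d)$. Iterating \eqref{eq: recursion} up to $t_\ell$ and then using \eqref{eq: spectral}, we conclude that
	\[
	p_j \leq \xi^{1 - \ell}t_\ell + Cm_j\sum_{r = 1}^{\ell - 1}\left(\frac{d - 1}{\xi}\right)^r \leq C\left[(25d)^\ell m_j + q^\ell s_j\right] \quad \text{for all odd} \quad \ell \geq 1.
	\]
	Let $\ell_0 \geq 0$ solve $(25d / q)^{\ell_0} = s_j / m_j$, and take an odd $\ell \in [\ell_0, \ell_0 + 2]$. The right-hand side is then at most $Cq^{\ell_0}s_j = Cs_j^{1 - \eta}m_j^\eta$, with $\eta \defeq \log(1 / q) / \log(25d / q)$.
\end{proof}

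\subsection{Decay of the depths}

It remains to show that $s_j$ is small when competition is rare, and to close the resulting loop of inequalities.

\begin{proof}[Proof of Theorem \ref{the: tail}]
	Consider the finite quantities
	\[
	B_j \defeq \beta^j\hE\avg{g_j(z)\ind{z \geq j}}, \quad G_j \defeq \beta^j\hE\avg{g_j(z)}, \quad S_j \defeq \beta^js_j \quad \text{and} \quad B_j^* \defeq \max_{0 \leq i \leq j} B_i.
	\]
	Since $g_j(z) \geq 1$ for $z \geq j$, it is enough to prove that $B_j \leq C$.

	Let $\chi_u \defeq \sum_v H(u, v)\ind{z_v \geq z_u}$. A dispatcher sends all its tasks to $u$ when $u$ is its unique shortest queue, and hence $a_u \geq \rho d(1 - \chi_u)$. Let $r \defeq g_j(z_u + 1) / g_j(z_u)$. Then $\theta^2 \leq r \leq \beta$, with $r = \theta^2$ if $z_u \geq j$. Moreover, $g_j(z_u) / g_j(z_u - 1) \geq r$ by log-concavity. Using \eqref{eq: beta}, we get
	\[
	L_ug_j \leq (1 - 1 / r)(r - a_u)g_j(z_u) \leq \left[-c\left(\tau + \ind{z_u \geq j}\right) + d\chi_u\right]g_j(z_u).
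	\]
	We now apply Lemma \ref{lem: frozen} and \eqref{eq: stationarity}, and average over $u$. The errors of order $1 / N$ are absorbed by $\tau$, and we obtain
	\begin{equation}
	\label{eq: tail drift}
	B_j + \tau G_j \leq C\beta^j\hE\avg{(\chi + I)g_j(z)}.
	\end{equation}

	Next we need three pointwise inequalities, valid for all $z, z' \in \R$:
	\begin{align}
	\beta^jg_j(z)\ind{z' \geq z} &\leq 1 + \sum_{i = 0}^j \beta^{i + 1}f_i(z)f_i(z'), \label{eq: pointwise 1} \\
	f_j(z)^2 &\leq \Theta^{-2j} + \sum_{i = 0}^j \Theta^{2(i + 1 - j)}g_i(z)\ind{z \geq i}, \label{eq: pointwise 2} \\
	\sum_{i = 0}^j \beta^if_i(z)^2 &\leq C\beta^jg_j(z). \label{eq: pointwise 3}
	\end{align}
	In \eqref{eq: pointwise 1} and \eqref{eq: pointwise 2}, the first term on the right suffices if $z < 0$, and the term $i = \lfloor z \rfloor$ suffices if $0 \leq z < j$. If $z \geq j$, then $g_j(z) = f_j(z)^2$ and the term $i = j$ suffices. For \eqref{eq: pointwise 3}, it follows from \eqref{eq: beta} that the $i$th term is at most $(1 + \delta)^{-|i - \min\{z, j\}|}\beta^jg_j(z)$.

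	Note that $I \leq n^{-1}\sum_v \ind{z_v \geq z_u}$ for every $u$. Thus, \eqref{eq: tail drift}, \eqref{eq: pointwise 1} and $\hE[1] \leq C$ imply that
	\[
	B_j + \tau G_j \leq C + C\sum_{i = 0}^j \beta^i(p_i + m_i).
	\]
	By Lemmas \ref{lem: unrelated} and \ref{lem: competing}, together with $m_i \leq s_i$ and \eqref{eq: beta},
	\[
	\beta^i(p_i + m_i) \leq CS_i^{1 - \eta}\left[(1 + \delta)^{-i} + \frac{S_i}{n}\right]^\eta \leq C(1 + \delta)^{-\eta i}S_i^{1 - \eta} + Cn^{-\eta}S_i.
	\]
	In addition, \eqref{eq: pointwise 2} and \eqref{eq: beta} give $S_i \leq C(1 + B_i^*)$, while \eqref{eq: pointwise 3} gives $\sum_{i \leq j} S_i \leq CG_j$. Hence,
	\[
	B_j + \tau G_j \leq C\left(1 + B_j^*\right)^{1 - \eta} + Cn^{-\eta}G_j.
	\]
	If $N_0$ is large, then $Cn^{-\eta} \leq CN^{-\eta} \leq \tau$, and the terms with $G_j$ can be dropped. It follows that $B_j^* \leq C(1 + B_j^*)^{1 - \eta}$. As $B_j^*$ is finite and $C$ does not depend on $j$, this bounds $B_j^*$ by a constant that depends only on $d$.
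\end{proof}

\section{Proof of the main result}
\label{sec: proof}

Two quadratic drift estimates hold for JSQ on every $d$-balanced network. First, the shortest queue in $\calN(e)$ is at most the average queue in $\calN(e)$, so $\avg{ax} \leq \rho\bar{x}$. This gives $A\avg{x^2} \leq -2\eps\bar{x} + 2$, and by \eqref{eq: comparison},
\begin{equation}
\label{eq: crude}
E[\bar{X}] \leq 1 / \eps.
\end{equation}
Second, $A(\bar{x}^2) = -2\eps\bar{x} + 2I\bar{x} + (\rho + 1 - I) / n$. Since $E[I] = \eps$, \eqref{eq: comparison} gives
\begin{equation}
\label{eq: kingman}
E[\bar{X}] \leq \frac{E[I\bar{X}]}{\eps} + \frac{\rho}{n\eps} \leq y + \frac{E[I(\bar{X} - y)^+]}{\eps} + \frac{\rho}{n\eps} \quad \text{for all} \quad y \geq 0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{the: main}]
	The lower bound is given by Theorem \ref{the: lower bound}. For the upper bound we take $n_0 \defeq N_0$. If $N < N_0$, then $1 / \eps < N_0$ and \eqref{eq: crude} suffices. So assume that $N \geq N_0$.

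	Let $k \geq 1$. On the event $\{k - 1 < \bar{X} \leq k\}$, the weight $w$ associated with $k$ equals one, and the idle servers have depth larger than $k - 1$. Theorem \ref{the: tail} with $j = k - 1$ yields
	\begin{equation}
	\label{eq: idle}
	E\left[I\ind{k - 1 < \bar{X} \leq k}\right] \leq Z_k\hE\avg{\ind{z \geq k - 1}} \leq CZ_k\beta^{-k}.
	\end{equation}
	Recall that $\beta \geq \theta^2 > 1$. Summing over $k$, we obtain
	\[
	E\left[I(\bar{X} - K)^+\right] \leq CN\eps\sum_{k > K} (1 + k - K)^2\beta^{-k} \leq CN\eps\beta^{-K}.
	\]
	Finally, $\beta^K = N(1 - \tau)^K \geq cN$ because $\tau K = 1 / \log d$. Thus, \eqref{eq: kingman} with $y = K$ gives $E[\bar{X}] \leq Q_d(n, \rho) + C$.
\end{proof}

\section{Random networks}
\label{sec: random networks}

We use three known properties of uniformly random graphs with fixed degrees. Each holds with probability tending to one as $n \to \infty$ through admissible values.
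\begin{itemize}
	\item For a $\Delta$-regular graph with $\Delta \geq 3$, all the adjacency eigenvalues except the largest have absolute value at most $2\sqrt{\Delta - 1} + o(1)$; see \cite{friedman2008proof}.

	\item For a bipartite graph with degrees $\Delta \geq d \geq 3$, the second largest adjacency eigenvalue is at most $\sqrt{\Delta - 1} + \sqrt{d - 1} + o(1)$; see \cite{brito2022spectral}.

	\item In both models, no subgraph with at most five nodes has more edges than nodes; see \cite{wormald1999models,brito2022spectral}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor: random}]
	The three networks are $d$-balanced, so we only need to check \eqref{eq: strong}. In cases (a) and (b), let $W$ denote the adjacency matrix of the regular graph.

	In case (a), we have $H = W / \Delta$. Therefore,
	\[
	\sigma + \omega\sqrt{2} \leq \frac{2\sqrt{\Delta - 1} + \sqrt{2}}{\Delta} + o(1) \leq 0.309 + o(1),
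	\]
	whereas $3(\sqrt{2} - 1) / 4 > 0.310$.

	In case (b), we have $H = (\mathrm{Id} + W)^2 / d - \mathrm{Id}$. Hence, $\sigma \leq (1 + 2\sqrt{\Delta - 1})^2 / d - 1 + o(1)$, which is at most $4$ for large $n$. By the third property above, two closed neighborhoods share at most three nodes, so $\omega \leq 3 / d$. Now \eqref{eq: strong} follows since $4 + 3 / \sqrt{d} < 3(\sqrt{d} - 1) / 4$ for $d \geq 51$.

	In case (c), let $W$ be the $D \times S$ incidence matrix, so that $H = W^\top W / \Delta - \mathrm{Id}$. Two servers share at most two dispatchers, and thus $\omega \leq 2 / \Delta$. Using $d \leq \Delta$, we get
	\[
	\frac{\sigma + \omega\sqrt{d}}{\sqrt{d} - 1} \leq \frac{d - 2 + 2\sqrt{(\Delta - 1)(d - 1)} + 2\sqrt{d}}{\Delta(\sqrt{d} - 1)} + o(1) \leq \frac{(\sqrt{\Delta} + 1) + 5\sqrt{\Delta} + 7}{\Delta} + o(1).
	\]
	For $\Delta \geq 100$ the last fraction is at most $0.68 < 3 / 4$.
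\end{proof}

\begin{appendices}

\section{Proofs of various results}
\label{app: proofs}

\begin{proof}[Proof of Lemma \ref{lem: deviations}]
	Let $\varphi(z)$ be $z^2$ or $\cosh(\vartheta z)$. Then $\psi \defeq \varphi'$ is odd, increasing, and convex on $[0, \infty)$. Write $\varphi_*(z) \defeq \max_{|t| \leq 1} \varphi''(z + t)$. We first show that
	\begin{equation}
	\label{eq: convex drift}
	A\avg{\varphi(z)} \leq -\frac{\gamma}{12}\avg{|\psi(z)|} + (d + 1)\avg{\varphi_*(z)}.
	\end{equation}

	An arrival at $u$ changes each $z_v$ by $1 / n - \ind{v = u}$, and a departure causes the opposite change. The Taylor remainder of either transition is at most $[\varphi_*(z_u) + \avg{\varphi_*(z)} / n] / (2n)$, which accounts for the last term of \eqref{eq: convex drift}. The first-order terms add up to
	\[
	-\left[\avg{a\psi(z)} - \rho\avg{\psi(z)}\right] - \avg{\ind{x = 0}\left(\psi(z) - \avg{\psi(z)}\right)}.
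	\]
	The last average is nonnegative because idle servers have the largest depth. The bracket is unchanged if a constant is added to $\psi$, so we may compute it with \eqref{eq: layers}. Let $r_t$ be the fraction of servers with $\psi(z_u) > t$, and let $\zeta$ be a median of the depths. Lemma \ref{lem: coverage} and $\rho \geq 1 / 2$ show that the bracket is at least
	\[
	\rho\gamma\int_\R r_t(1 - r_t)dt = \frac{\rho\gamma}{2n^2}\sum_{u, v \in S} |\psi(z_u) - \psi(z_v)| \geq \frac{\gamma}{4}\avg{|\psi(z) - \psi(\zeta)|}.
	\]
	Suppose that $\zeta > 0$. Then $\avg{z^-} = \avg{z^+} \geq \zeta / 2$, and the fraction $r$ of servers with negative depth lies in $(0, 1 / 2]$. By Jensen's inequality and convexity,
	\[
	\avg{|\psi(z) - \psi(\zeta)|} \geq \avg{\psi(z^-)} \geq r\psi\left(\frac{\zeta}{2r}\right) \geq \frac{\psi(\zeta)}{2}.
	\]
	The case $\zeta < 0$ is symmetric. So $\avg{|\psi(z)|} \leq 3\avg{|\psi(z) - \psi(\zeta)|}$ in all cases, and \eqref{eq: convex drift} follows.

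	Let $\Gamma \defeq \avg{\cosh(\vartheta z)}$ and $V \defeq \avg{z^2}$. Since $|\sinh| \geq \cosh - 1$, we can fix a small constant $\vartheta \in (0, \log 2]$ such that \eqref{eq: convex drift} gives
	\[
	A\Gamma \leq -c\Gamma + C \quad \text{and} \quad AV \leq -c\avg{|z|} + C.
	\]
	Define $\tilde{w} \defeq w$ if $N = n$, and $\tilde{w} \defeq 1$ otherwise; in the latter case $Z_k \geq 1$. In both cases Lemma \ref{lem: weight} gives
	\[
	w \leq \tilde{w}, \quad E[\tilde{w}] \leq CZ_k \quad \text{and} \quad A(\tilde{w}\Phi) \leq \tilde{w}(A\Phi + C\Phi / n) \quad \text{for moderate} \quad \Phi.
	\]
	Taking $\Phi = \Gamma$ and using \eqref{eq: comparison}, we get $E[\tilde{w}\Gamma] \leq CZ_k$. This proves the first claim.

	For the second claim, let $Y \defeq \sqrt{1 + V}$ and $\Psi \defeq \e^{(\kappa + 1)Y}$. A transition at $u$ changes $V$ by at most $(2|z_u| + 1) / n$, and thus it changes $Y$ by at most $(2|z_u| + 1) / (nY) \leq 3$. When weighted by the transition rates, the absolute changes of $Y$ add up to at most $C$, and their squares add up to at most $C / n$. Hence, $\Psi$ is moderate. Also, $AY \leq AV / (2Y)$ by concavity, and Taylor's formula yields
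	\[
	A(\tilde{w}\Psi) \leq \tilde{w}\Psi\left[\frac{(\kappa + 1)AV}{2Y} + \frac{C}{n}\right] \leq \frac{\tilde{w}\Psi}{Y}\left(C - c\avg{|z|}\right).
	\]
	The last step holds for large $n$ because $Y \leq \sqrt{n}(1 + \avg{|z|})$. So there is a constant $y_0$ with
	\begin{equation}
	\label{eq: psi}
	A(\tilde{w}\Psi) \leq -\tilde{w}\Psi / Y + C\tilde{w}\Psi\ind{\avg{|z|} \leq y_0}.
	\end{equation}

	For every $t \geq 0$, we have $z^2 \leq t|z| + C\e^{-\vartheta t / 2}\cosh(\vartheta z)$. Taking $t = 2\log(\Gamma) / \vartheta$ shows that $V \leq C(1 + \log\Gamma)$ whenever $\avg{|z|} \leq y_0$, and then $\Psi \leq C\Gamma$. It follows from \eqref{eq: psi} and \eqref{eq: comparison} that $E[\tilde{w}\Psi / Y] \leq CE[\tilde{w}\Gamma] \leq CZ_k$. This suffices, since $\Psi / Y \geq \e^{\kappa Y} \geq \e^{\kappa\avg{|z|}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: weak}]
	For (a), we may assume that $N \geq N_0$, by \eqref{eq: crude}. The first inequality in \eqref{eq: idle} and Lemma \ref{lem: deviations} give $E[I\ind{k - 1 < \bar{X} \leq k}] \leq CN\eps(1 + k)\e^{-\vartheta k}$. If $y \defeq 2\log(N) / \vartheta$, then
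	\[
	E\left[I(\bar{X} - y)^+\right] \leq CN\eps\sum_{k > y} (1 + k)^2\e^{-\vartheta k} \leq CN\eps\e^{-\vartheta y / 2} = C\eps,
	\]
	and the claim follows from \eqref{eq: kingman}.

	For (b), take a strong $2$-expander of bounded degree with $n$ even, and multiply its rates by $t$. Split the servers into pairs, and add a dispatcher of rate $2\rho(1 - t)$ for each pair. The new network is $2$-balanced with load $\rho$. Its overlap matrix is a convex combination of the original one and a permutation matrix, with weights $t$ and $1 - t$, so $\gamma \geq t / 4$.

	Let $Y$ and $J$ be the numbers of tasks and idle servers in a uniformly random pair. A pair receives tasks at rate at most $2(1 + t)$ and completes tasks at rate $2 - J$. By level crossing,
	\[
	P(Y = i + 1) \leq (1 + t)P(Y = i) + \tfrac{1}{2}E\left[J\ind{Y = i + 1}\right] \quad \text{and} \quad P(Y = 0) = \tfrac{1}{2}E\left[J\ind{Y = 0}\right].
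	\]
	Since $E[J] = 2\eps$, summation gives $P(Y \leq i + 1) \leq (1 + t)P(Y \leq i) + \eps$, and therefore $P(Y \leq i) \leq \eps(1 + t)^{i + 1} / t$. With $l \defeq \lfloor \log(1 / \eps) / \log(1 + t) \rfloor$, we conclude that
	\[
	2E[\bar{X}] = E[Y] \geq l - \sum_{i = 0}^{l - 1} P(Y \leq i) \geq l - \frac{2}{t^2},
	\]
	which implies the stated bound.
\end{proof}

\end{appendices}

\end{document}
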